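\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{On the limiting distance between arbitrary Teichm\"uller geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15, Secondary 30F60}
\keywords{Teichm\"uller distance; Teichm\"uller geodesic; asymptotic rays; ergodic measure; extremal length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give optimal bounds for the lower and upper limits of the distance between any two Teichm\"uller geodesic rays which do not diverge. If their transverse measures are proportional on each minimal domain, we compute the upper limit exactly. It depends on all ergodic measures of the foliation, including those of weight zero, and this yields a converse to a theorem of Masur. We also show that the limit need not exist, which answers a question of Hu, Lyu, Miyachi and Qi.
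\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Riemann surface of type $(g,n)$, and let $r$, $r'$ be geodesic rays in its Teichm\"uller space $T(X)$. We study the function $d(t)=d_{T(X)}(r(t),r'(t))$ as $t\to\infty$.

By the work of Masur \cite{Mas75}, \cite{Mas80}, Ivanov \cite{Iva} and Lenzhen and Masur \cite{LM}, this function is bounded when the measured foliations of the rays are absolutely continuous, and tends to infinity otherwise. Masur \cite{Mas80} also proved that rays with a common uniquely ergodic foliation, whose critical graph has no loops, are asymptotic.

Following work of Farb and Masur \cite{FM} on the moduli space, Amano \cite{Am1} computed $\lim d(t)$ for Jenkins-Strebel rays with a common end point in the augmented Teichm\"uller space. He removed the condition on the end points in \cite{Am2}. Hu, Lyu, Miyachi and Qi \cite{HLMQ} extended his formula to foliations all of whose minimal domains are uniquely ergodic. In these cases the limit is a number $L$ given by ratios of moduli and by the distance between the limit surfaces. They asked whether the limit exists for every absolutely continuous pair, and whether it has an explicit formula.

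A preprint of Lyu and Qi \cite[Theorem 1.3]{LQ} asserts that the limit always exists and depends on the ratios of moduli alone. This cannot hold as stated. A ray with one annulus and its image under the Dehn twist about another, disjoint curve have equal moduli and different end points, so they are not asymptotic by \cite{Am1}. We shall see that the assertion also fails for filling foliations, where the limit surfaces play no role.

In this paper, we treat all absolutely continuous pairs. We define a second explicit number $U$ and prove that
\[
L\le\liminf_{t\to\infty}d(t)\le\limsup_{t\to\infty}d(t)\le U
\]
(Theorem \ref{main}). In the cases of \cite{Am1}, \cite{Am2} and \cite{HLMQ}, we have $L=U$. The same theorem shows that $\limsup d(t)=U$ if the measures are proportional on each minimal domain, and that $\lim d(t)=L$ if the number of ergodic components is maximal. It follows that the rays with a given filling foliation are all asymptotic if and only if that foliation is uniquely ergodic (Corollary \ref{masur}). The obstruction comes from all the ergodic measures, even those which do not occur in the transverse measure. Such measures were already known to affect limit sets in the Thurston boundary (\cite{CMW}, \cite{LLR}).

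We then show that both bounds are attained simultaneously (Theorem \ref{sharp}). In particular, whenever $3g-3+n\ge2$, there are rays with the same foliation for which $d(t)$ has no limit (Corollary \ref{nolimit}). Each of the three inequalities above can be strict. For a general pair we obtain only the bounds, and Corollary \ref{noformula} shows that the quantities which define $L$ and $U$ do not determine the upper limit.

\section{Background}

\subsection{Rays and their foliations}
We refer to \cite{Str} and \cite{FLP}. We assume that $3g-3+n>0$, and use the markings to identify curves and measured foliations on different surfaces. A measured foliation is {\it filling} if it has positive intersection number with every essential, non-peripheral simple closed curve.

Let $q$ be a holomorphic quadratic differential of unit norm on $Y\in T(X)$, with natural coordinate $x+iy$. Its horizontal foliation $H(q)$ has the measure $|dy|$, and its vertical foliation $V(q)$ has the measure $|dx|$. The ray of $q$ is $r(t)=Y_t$, where $Y_t$ is the flat surface with coordinate $x+ie^{2t}y$. Thus horizontal lengths do not depend on $t$. We identify $Y_t$ with $Y$ as a set, so that $|q|$ is the normalized area of $Y_t$. A ball of radius $\tau$ in $Y_t$ has flat area $O(\tau^2)$, with a constant depending only on $(g,n)$.

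The critical points of $q$ are its zeros and the punctures. Let $\Gamma_q$ be the union of these points and the horizontal saddle connections. Each component of $Y-\Gamma_q$ is an annulus or a minimal domain. Let $G_1,\dots,G_k$ be the core curves of the annuli together with {\it all} ergodic transverse measures, up to scale, of the minimal domains. We write $j\sim l$ if $G_j$ and $G_l$ belong to the same component, and set
\[
H(q)=\sum_{j=1}^kb_jG_j,\qquad a_j=i(G_j,V(q)),\qquad m_j=\frac{b_j}{a_j}.
\]
Here $a_j>0$, but some $b_j$ may vanish. The measure $\mu_j=G_j\times|dx|$ has mass $a_j$; on an annulus we spread $G_j$ uniformly. We have $|q|=\sum b_j\mu_j$, and the $\mu_j$ are concentrated on disjoint Borel sets $E_j$ which are unions of leaves.

On a given surface, each measured foliation is $H(q)$ for a unique $q$, not necessarily of unit norm, and $q$ depends continuously on the surface and the foliation (\cite{HM}). Each pair of measured foliations which jointly fill is $(H(q),V(q))$ for some $Y$ and $q$ (\cite{GM}). The foliations which fill jointly with a given non-zero one are dense.

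\subsection{Extremal lengths}
Kerckhoff's formula \cite{Ker} states that
\[
e^{2d_{T(X)}(Y,Y')}=\sup_\gamma\frac{\ext_{Y'}(\gamma)}{\ext_Y(\gamma)},
\]
where $\gamma$ ranges over simple closed curves. We also have $\ext_Y(\gamma)\ext_Y(\gamma')\ge i(\gamma,\gamma')^2$ (\cite{GM}). Let $F:Y\to Y'$ be a quasiconformal mapping which respects the markings, with pointwise dilatation $K_F$. The main inequality of Reich and Strebel \cite{RS} gives
\begin{equation}\label{RS}
e^{2d_{T(X)}(Y,Y')}\le\iint_YK_F\,|\varphi|,
\end{equation}
where $\varphi$ is the unit norm differential of the Teichm\"uller mapping.

\begin{thm}[Walsh {\cite[Theorem 1]{Wal19}, \cite[Lemma 6.3]{Wal14}}]\label{Walsh}
For every simple closed curve $\gamma$,
\[
\lim_{t\to\infty}e^{-2t}\ext_{Y_t}(\gamma)=\sum_{j=1}^km_j\,i(G_j,\gamma)^2.
\]
For every $j$ and $\eps>0$, some $\gamma$ satisfies $i(G_l,\gamma)<\eps\, i(G_j,\gamma)$ for all $l\ne j$.
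\end{thm}

\subsection{The limit surface of a ray}
We follow \cite{Gup15} and \cite{HLMQ}. Add the infinite horizontal separatrices to $\Gamma_q$ to obtain a metric ribbon graph. Attach a half-plane to each boundary line and a half-infinite cylinder to each boundary circle, and remove the punctures of $Y$. The result is the {\it limit surface} $Z$, a finite union of analytically finite Riemann surfaces. We call its new punctures {\it ends}.

We write each half-plane as $\{y\ge0\}$, where the part of the boundary lying in $\Gamma_q$ is $[0,c]$ with $c\ge0$. Let $Z(B)$ be the union of the boxes $[-B,c+B]\times[0,B]$ and the parts of the cylinders of height at most $B$. For fixed $B$ and large $t$, the flat surface $Z(B)$ embeds in $Y_t$ as a regular neighborhood of $\Gamma_q$. Its components are incompressible.

\subsection{Absolutely continuous pairs}
Let $r'$ be a second ray, whose data we denote with primes. The pair is {\it absolutely continuous} if $H(q')=\sum b'_jG_j$, where $b_j'>0$ exactly when $b_j>0$. It is {\it modularly equivalent} if moreover $m_j'/m_j$ is the same for all $j$ with $b_j>0$. We set
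\[
\alpha_j=\frac{a_j'}{a_j}\quad(1\le j\le k),\qquad \beta_j=\frac{b'_j}{b_j}\quad(b_j>0).
\]
For a minimal domain $M$, let $\alpha_M^-$, $\alpha_M^+$ be the least and greatest $\alpha_j$ belonging to $M$, and define $\beta_M^\pm$ similarly.

The underlying foliations of an absolutely continuous pair differ by isotopy and Whitehead moves. Hence there is a homeomorphism $\phi:Y-\Gamma_q\to Y'-\Gamma_{q'}$ which maps leaves to leaves and preserves each $G_j$. Outside a small regular neighborhood of $\Gamma_q$, it agrees with a homeomorphism $Y\to Y'$ respecting the markings. This matches the separatrices, the half-planes and the cylinders, and determines a homotopy class of homeomorphisms $Z\to Z'$.

Let $d_\infty$ be the largest Teichm\"uller distance between corresponding components of $Z$ and $Z'$. Spheres with at most three punctures contribute $0$. Any other component contains infinitely many simple closed curves. Therefore $d_\infty=0$ if at most one curve has zero intersection number with $H(q)$.

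In each minimal domain $M$ we fix a short closed vertical arc $I_M$. After an isotopy along the leaves, $\phi(I_M)$ is vertical. For a horizontal segment $\sigma$ with end points on $I_M$, we put $\alpha(\sigma)=|\phi(\sigma)|/|\sigma|$.

\begin{lemma}\label{length}
\begin{enumerate}
\item As $|\sigma|\to\infty$, all accumulation points of $\alpha(\sigma)$ lie in $[\alpha_M^-,\alpha_M^+]$.
\item If $G_j$ belongs to $M$, then for $\mu_j$-almost every $z$ we have $\alpha(\sigma)\to\alpha_j$ as $|\sigma|\to\infty$ with $z\in\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first return to $I_M$ divides $M$ into finitely many rectangles. Let $\ell_p$ be their lengths, and $\ell_p'$ the lengths of their images. If $\sigma$ crosses them $n_p$ times, then $\alpha(\sigma)=\sum n_p\ell_p'/\sum n_p\ell_p$. Any limit of normalized counting measures of long segments is a transverse measure $G=\sum c_jG_j$ on $M$; it has no atoms, since $M$ contains no closed leaf or saddle connection. The numbers $n_p/|\sigma|$ then tend to the $G$-heights of the rectangles, so $\alpha(\sigma)\to\sum c_ja_j'/\sum c_ja_j$. In (2), $G$ is a multiple of $G_j$ by Birkhoff's theorem.
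\end{proof}

\section{Proof of Theorem}
For an absolutely continuous pair, we define
\begin{gather*}
L_0=\frac12\max_{b_j>0}\left|\log\frac{m_j'}{m_j}\right|=\frac12\max_{b_j>0}\left|\log\frac{\beta_j}{\alpha_j}\right|,\qquad L=\max\{d_\infty,L_0\},\\
U=\max\left\{d_\infty,\ \frac12\max_{j\sim l,\ b_j>0}\left|\log\frac{\beta_j}{\alpha_l}\right|\right\}.
\end{gather*}
The weight $b_l$ is allowed to vanish in the definition of $U$. These numbers do not change if $q$ or $q'$ is multiplied by a positive constant.

\begin{thm}\label{main}
Let $r$, $r'$ be any absolutely continuous pair of Teichm\"uller geodesic rays.
\begin{enumerate}
\item We have $\displaystyle L\le\liminf_{t\to\infty}d(t)\le\limsup_{t\to\infty}d(t)\le U$.
\item If $H(q)$ and $H(q')$ are proportional on each minimal domain, then $\displaystyle\limsup_{t\to\infty}d(t)=U$.
\item If $3g-3+n$ of the weights $b_j$ are positive, then $\displaystyle\lim_{t\to\infty}d(t)=L=L_0$.
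\end{enumerate}
\end{thm}

The main theorem of \cite{Am1} is the case where there is no minimal domain and $d_\infty=0$.

\subsection{Upper estimate}
We use rectangles as in \cite{Mas80} and \cite{HLMQ}. The interpolation of a conformal germ in the next proof comes from \cite{Gup14} and \cite{Am1}.

\begin{lemma}\label{puncture}
Let $f,h_0:Z\to Z'$ be homotopic quasiconformal mappings. Suppose that $h_0$ is $K$-quasiconformal, and that $f$ is $K$-quasiconformal near the ends. For every $\eps>0$, their homotopy class contains an $e^\eps K$-quasiconformal mapping which equals $f$ near the ends.
\end{lemma}

\begin{proof}
We work on one component. Let $h_s:Z\to Z_s$ have the Beltrami coefficient of $f$ on coordinate disks of radius $s$ about the ends, and that of $h_0$ elsewhere. Then $h_s$ is $K$-quasiconformal. As $s\to0$ the coefficients converge almost everywhere, so $[Z_s,h_s]\to[Z',h_0]$.

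Small Beltrami coefficients supported in a fixed closed disk of $Z'$ represent a neighborhood of $Z'$ in its Teichm\"uller space, because no non-zero holomorphic quadratic differential vanishes on the disk. So for small $s$ there is an $e^{\eps/2}$-quasiconformal mapping $w:Z_s\to Z'$, conformal near the ends, with $w\circ h_s$ homotopic to $h_0$. For a sphere with at most three punctures we take $w$ conformal.

At each end, $f\circ(w\circ h_s)^{-1}$ is a conformal germ $cz+O(z^2)$. Cut off the term $O(z^2)$ on a small annulus $\{\eta\le|z|\le2\eta\}$. Then pass from $cz$ to $z$ on $\{2\eta\le|z|\le\sqrt\eta\}$ by a mapping which is affine in $\log z$. The dilatation tends to $1$ as $\eta\to0$. Thus the germs extend to an $e^{\eps/2}$-quasiconformal mapping $\Psi$ of $Z'$ homotopic to the identity, and $\Psi\circ w\circ h_s$ is as required.
\end{proof}

\begin{lemma}\label{upper}
For every small $\eps>0$ and all large $t$, there is a quasiconformal mapping $F_t:Y_t\to Y'_t$ respecting the markings such that
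\begin{enumerate}
\item $K_{F_t}\le e^{2U}+O(\eps)$ almost everywhere,
\item $K_{F_t}\le e^{2L_0}+O(\eps)$ outside a set of $|q|$-area $O(\eps)$.
\end{enumerate}
The implied constants depend only on the rays.
\end{lemma}

\begin{proof}
When we work in a minimal domain $M$, we write $\alpha=\alpha_M^+$ and $\beta=\beta_M^+$.

{\it Step 1: near the critical graph.}
On the annulus with core $G_j$, fix an affine mapping with derivative $\diag(\alpha_j,\beta_j)$ onto the corresponding annulus. It defines a mapping for every $t$, and also a mapping $f$ on two cylinders of $Z$. On a half-plane $P$ coming from $M$, put $f(x,y)=(v_P(x),\beta y)$, where
\[
v_P(x)=\alpha x\quad(x\le-A),\qquad v_P(x)=c'+\alpha(x-c)\quad(x\ge c+A),
\]
and $v_P$ is affine in between. We take $A$ so large that its slopes are within $\eps$ of $\alpha$.

These mappings fit together outside $Z(A)$, and have dilatation at most $e^{2U}+O(\eps)$. Extend them from there to a quasiconformal mapping $f:Z\to Z'$ in the given homotopy class. Lemma \ref{puncture} gives $B>A$ and an $(e^{2U}+O(\eps))$-quasiconformal mapping $h:Z\to Z'$ in this class which equals $f$ outside the interior of $Z(B)$.

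{\it Step 2: rectangles.}
Fix an interior point of $I_M$ which is not on a separatrix. Let $I\subset I_M$ be a short arc about it, whose end points lie on distinct leaves which are not separatrices. Draw each separatrix of $M$, and both horizontal rays from each end point of $I$, until they first meet $I$. These segments and $I$ cut $M$ into rectangles, and $\phi$ gives a corresponding decomposition in $Y'$. A horizontal side which meets $\Gamma_q$ consists of two separatrix segments and the interval $[0,c]$ of one half-plane $P$.

As $I$ shrinks, all the drawn segments become long. We take them longer than $B+B/\eps$. On a side meeting $\Gamma_q$, use $v_P$ on $[-B,c+B]$, and map the rest of each separatrix segment affinely. Map the other drawn segments affinely onto the corresponding segments. If $I$ is short enough, all slopes are within $\eps$ of $[\alpha_M^-,\alpha_M^+]$ by Lemma \ref{length}(1). By Lemma \ref{length}(2), we may also assume that for $z\in E_j$ outside a set of $|q|$-area $\eps$, the length ratio of the rectangle containing $z$ is within $\eps$ of $\alpha_j$. We now fix $I$ and let $t\to\infty$.

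Let $[0,\ell]\times[0,w]$ be a rectangle in $Y_t$, corresponding to $[0,\ell']\times[0,w']$. Here $w$ is a constant multiple of $e^{2t}$. Let $v_0$, $v_1$ be the mappings just chosen on the bottom and top sides. Let $u:[0,w]\to[0,w']$ be induced by $\phi$; its derivative is $\beta_j$ almost everywhere on $E_j$. Define
\[
F^1(x,y)=\begin{cases}v_0(x)&(y\le B),\\ \ell'x/\ell&(e^t\le y\le w-e^t),\\ v_1(x)&(y\ge w-B),\end{cases}
\]
and interpolate affinely in $y$. Let $\psi$ be the continuous function which equals $\beta y-u(y)$ on $[0,B]$, equals $w'-\beta(w-y)-u(y)$ on $[w-B,w]$, and is affine in between. Put
\[
F^2(x,y)=u(y)+\chi(x)\psi(y),\qquad \chi(x)=\min\left\{1,\frac{\eps x}{B},\frac{\eps(\ell-x)}B\right\}.
\]
Since $|\psi|\le\beta B$, we have $|\partial_xF^2|\le\beta\eps$. Also $\partial_yF^1\to0$ uniformly, $\partial_xF^1$ is within $\eps$ of $[\alpha_M^-,\alpha_M^+]$, and $\partial_yF^2$ is within $o(1)$ of $[\beta_M^-,\beta_M^+]$.

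The symmetric part of the derivative of $F=(F^1,F^2)$ is thus uniformly positive definite, so $F$ is bi-Lipschitz. It maps boundary onto boundary, so it is a homeomorphism of the rectangles. Its dilatation is at most $e^{2U}+O(\eps)$. On $E_j\cap\{e^t\le y\le w-e^t\}$, its derivative is $\diag(\ell'/\ell,\beta_j)+O(\eps)$.

{\it Step 3: gluing.}
The mappings of the rectangles agree along $I$, and along the drawn segments outside $Z(B)$. Together with the affine mappings of the annuli, they agree with $h$ on $\partial Z(B)$. Using $h$ on $Z(B)$, we get a homeomorphism $Y_t\to Y_t'$. It satisfies (1) and (2), since the $|q|$-areas of $Z(B)$ and of the strips of height $e^t$ tend to $0$.

This homeomorphism lies in the correct isotopy class both on $Z(B)$ and on its complement. Hence it respects the markings up to a product of Dehn twists about $\partial Z(B)$, which is independent of $t$ by continuity. The ends of $Z'$ provide disjoint annuli in $Y_t'$ about these curves, with moduli tending to infinity. So we can undo the twists by a mapping whose dilatation tends to $1$.
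\end{proof}

\subsection{Lower estimate}
We first treat the lower limit; compare \cite{Am1}, \cite{Am2} and \cite{HLMQ}.

\begin{lemma}\label{lower}
We have $\liminf d(t)\ge L$.
\end{lemma}

\begin{proof}
Theorem \ref{Walsh} and Kerckhoff's formula give $\liminf d(t)\ge L_0$. To obtain $d_\infty$, it suffices to show that $\ext_{Y_t}(\gamma)\to\ext_Z(\gamma)$ for every essential non-peripheral curve $\gamma$ in a component of $Z$. Compact annuli of $Z$ embed in $Y_t$ for large $t$, so the upper limit is at most $\ext_Z(\gamma)$.

Conversely, let $\rho$ be a conformal metric of finite area on $Z$, in which the class $\gamma$ has length $\ell$. For large $B$, the annuli $Z(B)-Z(1)$ carry a metric $\rho_1$ of arbitrarily small area in which every crossing has length at least $\ell$. A curve in $Y_t$ homotopic to $\gamma$ meets $Z(1)$. It either crosses one of these annuli, or stays in $Z(B)$ and is homotopic to $\gamma$ there. So it has length at least $\ell$ in the metric $\max\{\rho,\rho_1\}$ on $Z(B)$, extended by zero. This proves the convergence.
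\end{proof}

The next estimate holds even if $b_l=0$, when $G_l$ does not appear in Walsh's formula.

\begin{prop}\label{hidden}
If $G_l$ is any ergodic measure of a minimal domain $M$, then
\[
\limsup_{t\to\infty}e^{2d(t)}\ge\frac{\alpha_l}{\beta_M^+}.
\]
\end{prop}

We write $G=G_l$, $\mu=\mu_l$, $\alpha=\alpha_l$ and $\beta=\beta_M^+$. We will find regions, possibly of very small area, in which horizontal lengths are multiplied by nearly $\alpha$, and times at which these regions are conformally significant.

A {\it step curve} is a closed curve in $M$ made of a horizontal and a vertical segment, where the former leaves the latter on one side and comes back on the other. It can be smoothed to be transverse to both foliations. Hence its lifts to the universal cover are properly embedded staircases, which meet each horizontal or vertical leaf in a connected set. For a step curve $\delta$, let $G(\delta)$ be the measure of its vertical segment.

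We call $\delta$ {\it primitive} if the horizontal segment has no earlier return to the vertical one in its starting direction. Then $\delta$ lifts to a simple curve in the orientation double cover of the complement of the critical points. So a closed geodesic homotopic to $\delta$ in that complement is traversed only once.

\begin{lemma}\label{stair}
Let $\delta$ be a primitive step curve of horizontal length $a$, and let $p\ge3$ be an integer. Suppose that a horizontal segment of length at least $pa$ in the universal cover starts inside a vertical step of a lift $\tilde\delta$, and ends on a regular vertical leaf which meets $\tilde\delta$. Then $(p-2)\,a\,G(\delta)\le\mu(M)$.
\end{lemma}

\begin{proof}
The segment, the leaf and $\tilde\delta$ bound a disk. Its three vertices have exterior angles at most $\pi/2$. The corners of the staircase alternate, and contribute at most $\pi/2$ in total. By the Gauss-Bonnet formula, the disk contains no zero and is a Euclidean right triangle with a staircase as hypotenuse.

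The deck transformation of $\tilde\delta$ acts on it as the translation by one step. In the tallest full column, join points of one vertical side to their translates on the other. These segments project to closed geodesics. They sweep out a cylinder whose vertical cross-section contains $p-2$ step heights, each of measure $G(\delta)$. Its $\mu$-measure is therefore at least $(p-2)aG(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
Decompose $M$ as in Lemma \ref{upper}, using a shrinking sequence of arcs indexed by $\nu$. The number of rectangles is bounded, so one of them has $\mu$-measure bounded below. Let $3\ell_\nu\to\infty$ be its length. Every long horizontal segment in $M$ crosses the middle third of $I_M$. So the middle third of this rectangle has a cross-section $I_\nu\subset I_M$ which stays away from the end points of $I_M$. We have $G(I_\nu)\asymp1/\ell_\nu$, and every return to $I_\nu$ has length at least $\ell_\nu$.

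Parametrize $I_\nu$ by $[0,1]$ using the normalized measure $G$. Consider embedded rectangles with vertical sides on $I_\nu$, whose heights in this parameter are bounded below. Their $\mu$-measures are bounded above and below. By Lemma \ref{length}(2) and Egorov's theorem, their horizontal segments $\sigma$ satisfy
\begin{equation}\label{good}
|\sigma|\asymp\ell_\nu,\qquad\alpha(\sigma)\to\alpha.
\end{equation}

Let $S_\nu$ be the first return map on $[0,1]\times\{\pm\}$, where the sign is the direction of travel. With a suitable orientation of the second copy, it is an exchange of a bounded number of intervals. After passing to a subsequence, the permutation is fixed and the division points converge. Let $S$ be the limiting interval exchange. We call an orbit segment of $S$ {\it regular} if it avoids the limits of the division points. A finite regular segment is followed, for large $\nu$, by all nearby orbits of $S_\nu$. We distinguish two cases, and often omit the index $\nu$.

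\medskip
{\it Case 1: $S$ has a regular periodic orbit.}
On a fixed small interval about a point of this orbit, the corresponding iterate of $S_\nu$ is a translation by $\eta_\nu\to0$. We have $\eta_\nu\ne0$, since $M$ has no closed leaf. Following the orbit once gives a primitive step curve $\delta$. Let $a$ and $\theta$ be its horizontal and vertical lengths in $Y$. By \eqref{good}, $a\asymp\ell_\nu$ and $a'/a\to\alpha$.

The curve $\delta$ is homotopic to the core of a maximal flat cylinder $Q$. If $w$ is the length of the vertical cross-section of $Q$, then
\[
\kappa:=w/\theta\ge c/|\eta_\nu|\to\infty
\]
for a constant $c>0$. In the same way, $\phi(\delta)$ determines $Q'$ and $w'$.

Move the horizontal segment of $\delta$ vertically, in both directions, until it meets critical points. Since both boundaries of $Q$ contain critical points, its starting point sweeps out an interval of length $w+O(\theta)$. This interval lies in $I_M$, because $w\le1/a\to0$. The mapping $\phi$ takes it to the analogous interval for $\phi(\delta)$. Hence $w'\le(\beta+o(1))w$. Also $\theta'\le\beta\theta$.

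Choose $t=t_\nu\to\infty$ by $e^{2t}w=a\sqrt\kappa$. Then $e^{2t}\theta=o(a)$. In $Y_t$, the cylinder $Q$ has circumference $(1+o(1))a$ and area $a^2\sqrt\kappa$, so
\begin{equation}\label{extQ}
\ext_{Y_t}(\delta)\le(1+o(1))/\sqrt\kappa.
\end{equation}
In $Y_t'$, the cylinder $Q'$ has circumference $s=(\alpha+o(1))a$ and area at most $(\alpha\beta+o(1))a^2\sqrt\kappa$. It remains to control the expanding annuli (\cite{Min}) next to $Q'$.

Let $\gamma$ be a simple closed curve in $Y'_t$ homotopic to the core, and let $\tau=\dist(\gamma,Q')$. We claim that
\begin{equation}\label{two}
\tau\le C\kappa s,\qquad|\gamma|\ge\max\{s,\tau\},
\end{equation}
with $C$ independent of $\nu$ and $\gamma$. We may assume that $\tau>0$, so that $\gamma$ and the core bound an annulus without punctures. Consider the horizontal segments which leave the core into this annulus, up to their first return to the core. Each meets $\gamma$, since otherwise it would form a geodesic bigon with the core. They cover each point at most twice, and have transverse measure $G(\delta)\asymp|\eta_\nu|/\ell_\nu$. So one of them has length at most $2a_l'/G(\delta)\le C\kappa s$.

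For the second inequality, use the completed annular cover, which is non-positively curved. The boundary of $Q'$ facing $\gamma$ has angle excess at least $\pi$. For $\tau_1<\tau$, the boundary on this side of the convex $\tau_1$-neighborhood of $Q'$ therefore has length at least $\pi\tau_1$. The nearest point projection maps $\gamma$ onto it without increasing length. Since also $|\gamma|\ge s$, we obtain \eqref{two}.

Multiply the flat metric by $\min\{1,2s/\dist(\cdot,Q')\}$ within distance $2C\kappa s$ of $Q'$, and by $0$ elsewhere. A subarc of $\gamma$ of flat length $\max\{s,\tau\}$, starting at a point nearest to $Q'$, has new length at least $s$. By the quadratic bound for areas of balls, the new area is $\area(Q')+O(s^2\log\kappa)$. Thus
\[
\ext_{Y'_t}(\delta)\ge\left(\frac\alpha\beta-o(1)\right)\frac1{\sqrt\kappa}.
\]
Together with \eqref{extQ} and Kerckhoff's formula, this settles Case 1.

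\medskip
{\it Case 2: $S$ has no regular periodic orbit.}
Then its domain is a finite union of minimal components (\cite[\S14.5]{KH}). Choose a closed interval $J\subset(0,1)$ such that each of $J\times\{+\}$ and $J\times\{-\}$ lies inside a minimal component, and misses the finitely many orbit segments joining division points. Every point of $J\times\{\pm\}$ has a regular half-orbit which is dense in its component. Regular orbits visit each open interval of their component with bounded gaps. Let $J_\nu\subset I_\nu$ be the arc with parameter set $J$.

We first observe the following.
\begin{itemize}
\item[$(*)$] Subarcs of $J_\nu$ whose parameter lengths tend to $0$ have flat length $o(|J_\nu|)$.
\end{itemize}
Indeed, we may assume that they shrink to a point. For any $p$, a neighborhood of this point has $p$ disjoint $S$-iterates in the interior of $J\times\{+\}$. So for large $\nu$ the subarcs have $p$ disjoint $S_\nu$-iterates there, and these have equal flat lengths.

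Pass to a subsequence along which the parameter heights of the first return rectangles of $J_\nu$ converge. Let $A$ be the union of $J_\nu$ and the closed rectangles whose limiting height is positive. Let $A'$ be the corresponding set in $Y'$. These rectangles satisfy \eqref{good}. By $(*)$, their vertical sides cover all but $o(|J_\nu|)$ of each side of $J_\nu$.

Follow a fixed generic point of $J\times\{+\}$ until it first returns to $J\times\{+\}$. This gives a primitive step curve $\delta\subset A$. Its vertical segment converges to a non-degenerate interval of $J$, since the point is not periodic. So $G(\delta)\asymp1/\ell_\nu$, and the horizontal length of $\delta$ is comparable to $\ell_\nu$.

Fix $W>1$. Choose $t=t_\nu\to\infty$ by $e^{2t}|J_\nu|=W\ell_\nu$, and divide the flat metrics of $Y_t$ and $Y_t'$ by $\ell_\nu$. Then $J_\nu$ has length $W$, and
\[
\area(A)\asymp W,\qquad\area(A')\le(\alpha\beta+o(1))\area(A).
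\]
Fix also a large integer $N$. The constants $N_0$, $C_0$, $C_1$, $C_2$ below do not depend on $W$, $N$ or $\nu$, and $o(1)$ refers to $\nu\to\infty$.

Give $J_\nu\times\{\pm\}$ the flat length measure, which the return map preserves. By $(*)$ and the bounded gaps, all $z\in J_\nu\times\{\pm\}$ outside a set of measure $o(1)$ have the following property. Up to its $N$-th return to $J_\nu$, the leaf from $z$ stays in $A$, and it crosses the vertical segment of $\delta$ in its starting direction at least once in any $N_0$ consecutive returns. Let $\sigma(z)$ be this leaf segment up to the last such crossing. Close it along $J_\nu$ to a step curve $c(z)$.

\smallskip
{\it Claim.} There is $C_1$ with the following property. Let $\rho'$ be the flat metric on the $C_1$-neighborhood of $A'$, extended by zero. Then every closed curve homotopic to $\phi(c(z))$ has $\rho'$-length at least $\Lambda=|\phi(\sigma(z))|$.

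\smallskip
Lift $\phi(c(z))$ to a staircase, and index the regular vertical leaves crossing it by horizontal length along it. These leaves are disjoint and separate the universal cover. For a point $\zeta$ of the cover, let $\xi(\zeta)$ be the supremum of the indices of the leaves beyond which $\zeta$ lies. The function $\xi$ is $1$-Lipschitz, and the deck transformation of the staircase adds $\Lambda$ to it. Let $\tilde\sigma$ be a horizontal step, normalized so that $\xi(\tilde\sigma)=[0,\Lambda]$.

The segment $\tilde\sigma$ crosses lifts of $\phi(\delta)$ with bounded gaps, and crosses each lift at most once. Apply Lemma \ref{stair} in $Y'$. It shows that such a lift misses the regular vertical leaves through the points of $\tilde\sigma$ at distance more than some $C_0$ from the crossing. Thus it separates these leaves on the left from those on the right. The lifts lie in the preimage $\tilde A'$ of $A'$. Hence there is $C_1$ such that any path along which $\xi$ runs through a subinterval of $[0,\Lambda]$ longer than $C_1$ meets $\tilde A'$.

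A suitable period of a lift of a curve homotopic to $\phi(c(z))$ contains a path in $\xi^{-1}([0,\Lambda])$ from $\xi=0$ to $\xi=\Lambda$. This path meets $\tilde A'$, since $N$ is large. Consider a maximal subarc outside $\tilde A'$ which leaves the $C_1$-neighborhood. It has $\rho'$-length at least $C_1$, and changes $\xi$ by at most $C_1$. On the rest of the path, $\rho'$ is the flat metric. The claim follows.

\smallskip
The frontier of $A'$ is covered by a bounded number of horizontal sides of bounded length and vertical arcs of length $o(1)$. So the area of $\rho'$ is at most $\area(A')+C_2$. Let $h:Y_t\to Y_t'$ be the Teichm\"uller mapping, and put $\rho=(\rho'\circ h)\|Dh\|$. Then
\[
\|\rho\|_2^2\le e^{2d(t)}\bigl((\alpha\beta+o(1))\area(A)+C_2\bigr),
\]
and curves homotopic to $c(z)$ have $\rho$-length at least $|\phi(\sigma(z))|$.

By the choice of $I_\nu$, the arc $J_\nu$ is a vertical side of an embedded rectangle of length $1$. Replace the closing arc of $c(z)$ by the path in this rectangle which goes horizontally for a length $s$, then vertically, and then back. Average over $s\in(0,1)$ and integrate over $z$. The end point of $\sigma(z)$ is one of $N_0+1$ iterates of $z$. So the closing paths contribute at most $C_W\|\rho\|_2$, with $C_W$ independent of $N$ and $\nu$.

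The segments $\sigma(z)$ cover $A$ at most $2N$ times. Each of their first $N-N_0$ returns covers all of $A$, except for area $o(1)$, twice. By \eqref{good} and the Cauchy-Schwarz inequality,
\[
2(N-N_0)(\alpha-o(1))\area(A)\le\bigl(2N\area(A)^{1/2}+C_W\bigr)\|\rho\|_2.
\]
Letting $\nu\to\infty$ and then $N\to\infty$, we obtain
\[
\limsup_{t\to\infty}e^{2d(t)}\ge\frac{\alpha^2}{\alpha\beta+O(1/W)}.
\]
Finally, let $W\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemmas \ref{upper} and \ref{lower}.

In (2) we have $\beta_M^-=\beta_M^+$ for every $M$. Proposition \ref{hidden}, applied to $(r,r')$ and to $(r',r)$, shows that $\limsup d(t)$ is at least each term of $U$ which comes from a minimal domain. The remaining terms occur in $L$.

We prove (3). Normalize $Y_t$ to have area one, with differential $q_t$. For a curve $\gamma$ meeting $H(q)$, put
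\[
\rho=\sum_l\frac{i(G_l,\gamma)}{a_l}1_{E_l},\qquad \mathcal E=\iint\rho^2|q_t|=\sum_lm_l\,i(G_l,\gamma)^2.
\]
This is the metric behind Walsh's formula. Since $1_{E_l}|dy|=b_lG_l$, smooth curves homotopic to $\gamma$ have $\rho|q_t|^{1/2}$-length at least $e^t\mathcal E$. Let $\varphi_t$ be the unit norm Jenkins-Strebel differential of $\gamma$ on $Y_t$. Its annulus has height $\ext_{Y_t}(\gamma)^{-1/2}$. Integrating over its trajectories and using Theorem \ref{Walsh}, we get
\[
\iint\rho\,|q_t|^{1/2}|\varphi_t|^{1/2}\ge e^t\mathcal E\ext_{Y_t}(\gamma)^{-1/2}\to\mathcal E^{1/2}.
\]
This is asymptotic equality in the Cauchy-Schwarz inequality. Therefore $|\varphi_t|-\rho^2|q_t|/\mathcal E\to0$ in $L^1$.

For each $j$ with $b_j>0$, Theorem \ref{Walsh} allows us to choose $\gamma$ so that the resulting differential $\varphi_{j,t}$ has mass more than $3/4$ on $E_j$ for large $t$. Then $\|\sum c_j\varphi_{j,t}\|\ge\frac12\sum|c_j|$. By the hypothesis, these differentials form a basis of the integrable holomorphic quadratic differentials on $Y_t$. Hence
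\[
\iint_E|\varphi|\le C\iint_E|q_t|+o(1),
\]
uniformly over Borel sets $E$ and unit norm differentials $\varphi$. Now \eqref{RS} and Lemma \ref{upper} give $\limsup e^{2d(t)}\le e^{2L_0}+O(\eps)$. Together with (1), this proves (3).
\end{proof}

The rays are {\it asymptotic} if $d_{T(X)}(r(t),r'(t+s))\to0$ for some $s\in\mathbb R$.

\begin{cor}\label{asym}
Under the assumption of Theorem \ref{main}(2), the rays are asymptotic if and only if $d_\infty=0$ and $\beta_j/\alpha_l$ has the same value for all $j\sim l$ with $b_j>0$. Under that of Theorem \ref{main}(3), they are asymptotic if and only if they are modularly equivalent.
\end{cor}

\begin{proof}
The shift by $s$ preserves $d_\infty$ and multiplies every $\beta_j/\alpha_l$ by $e^{2s}$.
\end{proof}

\begin{cor}\label{masur}
The rays with a given projective measured foliation $H$ are pairwise asymptotic if and only if $k=1$ and every component of the limit surface is a sphere with at most three punctures. For a filling $H$, this holds if and only if $H$ is uniquely ergodic.
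\end{cor}

\begin{proof}
The condition is sufficient by Corollary \ref{asym}. If $k\ge2$, then $i(G_1,V)/i(G_2,V)$ is not constant on the dense set of $V$ which fill jointly with $H$. So two of the rays have $\alpha_1\ne\alpha_2$. Since all $\beta_j$ are equal, they are not asymptotic. If a component of $Z$ contains an essential non-peripheral curve, then the Dehn twist about it fixes $H$ and moves the marked limit surface. A ray and its image then have $d_\infty>0$.
\end{proof}

\section{The optimality of the bounds}
We construct examples by approximating pairs of disjoint curves by other such pairs, in the spirit of Gabai's construction of non-uniquely ergodic laminations \cite{Gab}. In this section the differentials need not have unit norm.

\subsection{Foliations which attain both bounds}

\begin{thm}\label{sharp}
Let $3g-3+n\ge2$. There is a filling foliation with exactly two ergodic measures $G_1$, $G_2$ such that every absolutely continuous pair of rays, whose foliations are combinations of $G_1$ and $G_2$, satisfies $\liminf d(t)=L$. If $3g-3+n\ge3$, we can require that every such pair also satisfies $\limsup d(t)=U$.
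\end{thm}

\begin{proof}
Call a curve {\it outer} if it is non-separating, when $g\ge1$, or bounds a twice punctured disk, when $g=0$. The complement of an outer curve $\gamma$ has exactly one component $\Sigma_\gamma$ which is not a pair of pants. This component contains another outer curve. Applying mapping classes of $\Sigma_\gamma$, we see that weighted outer curves are dense in $\mathcal{MF}(\Sigma_\gamma)$.

Consider the pairs $(c_1\gamma_1,c_2\gamma_2)$, where $c_1,c_2>0$ and $\gamma_1$, $\gamma_2$ are distinct disjoint outer curves. Let $\mathcal P$ be their closure in the space of pairs $(G_1,G_2)$ of non-zero, non-proportional measured foliations. It is locally compact, and $i(G_1,G_2)=0$ on it. It contains $(G,c\gamma)$ and $(c\gamma,G)$ for every outer $\gamma$ and non-zero $G\in\mathcal{MF}(\Sigma_\gamma)$.

Let $\mathcal D$ consist of the pairs $(G,c\gamma)$ in which $G$ is uniquely ergodic and fills $\Sigma_\gamma$. Let $\mathcal D^*$ consist of the reversed pairs. Both sets are dense in $\mathcal P$. For a pair in $\mathcal D$, the foliations having zero intersection number with $G$ are the combinations of $G$ and $\gamma$.

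Take $Y$, $Y'$ in a countable dense subset of $T(X)$. Take non-zero, non-negative rational vectors $(b_1,b_2)$, $(b_1',b_2')$ with the same zero entries. Each point of $\mathcal P$ determines rays from $Y$ and $Y'$ with foliations $\sum b_jG_j$ and $\sum b'_jG_j$. Define $\alpha_j$, $\beta_j$ and $L_0$ by the previous formulas, whether or not $G_1$, $G_2$ are ergodic. These numbers, and $d(t)$ for fixed $t$, are continuous on $\mathcal P$. For each such choice, each curve $\gamma$ and each rational $\eps>0$, consider the following open conditions on $\mathcal P$.
\begin{itemize}
\item[(a)] $i(G_1,\gamma)>0$ and $i(G_2,\gamma)>0$.
\item[(b)] All projective classes having zero intersection number with $G_1+G_2$ are at distance less than $\eps$ from the segment between $[G_1]$ and $[G_2]$, in a fixed metric.
\item[(c)] $d(t)<L_0+\eps$ for some $t>1/\eps$.
\item[(d)] $d(t)>\frac12|\log(\beta_2/\alpha_1)|-\eps$ for some $t>1/\eps$.
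\end{itemize}
We impose (d), and the condition with the indices exchanged, only if $3g-3+n\ge3$ and $b_1,b_2>0$.

Each condition is dense. The first inequality in (a) holds on $\mathcal D$ unless $[G_2]=[\gamma]$. This exceptional set is closed and misses $\mathcal D^*$, so it is nowhere dense. The second inequality is symmetric. Condition (b) holds on $\mathcal D$. If $b_1>0$, then on $\mathcal D$ we have $d_\infty=0$ and $U=L_0$, so (c) holds by Theorem \ref{main}(1). If $b_1=0$, we use $\mathcal D^*$.

For (d), start with $(c_1\gamma_1,c_2\gamma_2)$. Since $3g-3+n\ge3$, there are distinct disjoint curves $\delta$, $\delta^*$ in $\Sigma_{\gamma_2}$ which both cross $\gamma_1$, with $\delta$ outer. After many twists about $\gamma_1$, both are projectively close to $\gamma_1$. For suitable $c$ and small $\eta>0$, the pair $(c\delta,\ c_2\gamma_2+\eta\delta^*)\in\mathcal P$ is close to the given one. Its rays are Jenkins-Strebel, and the ratio of the moduli of the annuli about $\delta^*$ is
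\[
\beta_2\,\frac{i(\delta^*,V(q))}{i(\delta^*,V(q'))}.
\]
This is close to $\beta_2/\alpha_1$, so (d) holds by Lemma \ref{lower}.

By Baire's theorem, some pair satisfies all the conditions. By (a) and (b), $G_1$ and $G_2$ span the cone of transverse measures of a filling foliation. Hence they are its ergodic measures, and $d_\infty=0$. Conditions (c) and (d), with Theorem \ref{main}(1) and (2), give the assertion for our countable set of rays. By Theorem \ref{main}(1), the upper limit of the distance between two rays is small if their initial points and their positive weights are close. So the assertion extends to all pairs.
\end{proof}

\begin{cor}\label{nolimit}
If $3g-3+n\ge2$ and $c>0$, then there are two modularly equivalent rays with the same filling foliation such that
\[
\liminf_{t\to\infty}d(t)=0,\qquad\limsup_{t\to\infty}d(t)=c.
\]
\end{cor}

\begin{proof}
Use the foliation $G_1$ of Theorem \ref{sharp}. Every curve fills jointly with $G_1$. By Theorem \ref{Walsh} and continuity, $a_2/a_1$ therefore takes all positive values as the initial point varies. Choose two rays with $\alpha_2/\alpha_1=e^{2c}$, and shift one of them so that $\beta_1=\alpha_1$. Then $L=0$ and $U=c$. Apply Theorems \ref{sharp} and \ref{main}(2).
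\end{proof}

\subsection{Strict inequalities}

\begin{cor}\label{noformula}
Let $3g-3+n\ge2$ and $c>0$. There are rays with non-proportional filling foliations such that $k=2$, $d_\infty=0$, $\beta_j=\alpha_j$ and $\alpha_2/\alpha_1=e^{2c}$, with the following behavior. If $3g-3+n=2$, then $\lim d(t)=0<U$. If $3g-3+n\ge3$, then $\limsup d(t)=c=U$.
\end{cor}

\begin{proof}
Take the vertical foliations $V$, $V'$ of the preceding proof. Pair them with the horizontal foliations whose weights are $b_j=i(G_j,V)$ and $b'_j=i(G_j,V')$. Apply Theorem \ref{main}(3) in the first case, and Theorem \ref{sharp} in the second.
\end{proof}

The formula of \cite{HLMQ} does not extend to all pairs even as a formula for the lower limit.

\begin{prop}\label{strict}
On a closed surface of genus at least $4$, there are two rays with the same foliation such that $\liminf d(t)>L$.
\end{prop}

\begin{proof}
Cut the surface along a curve into two pieces of genus at least $2$. Let $\mathcal P^1$, $\mathcal P^2$ be the spaces of pairs defined above for these pieces. For $s=1,2$, let $\mathcal A^s$ be the set of pairs $(c_1\gamma_1+\eta\gamma_2,\ c_2\gamma_2)$ with $c_1,c_2,\eta>0$, where $\gamma_1$, $\gamma_2$ are distinct disjoint outer curves of the piece.

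These pairs lie in $\mathcal P^s$. Indeed, choose disjoint outer curves $\delta_1$, $\delta_2$ such that $\delta_2$ crosses $\gamma_2$ but not $\gamma_1$, while $\delta_1$ crosses both. Then apply large powers, in a suitable ratio, of the twists about $\gamma_1$ and $\gamma_2$. Letting $\eta\to0$, we see that $\mathcal A^s$ is dense in $\mathcal P^s$.

For $P^s=(G_1^s,G_2^s)\in\mathcal P^s$, consider the rays with foliation $G^1_1+G^2_1$ from two fixed points $Y$, $Y'$. Put $\alpha(G)=i(G,V(q'))/i(G,V(q))$. We can choose $Y$, $Y'$ and non-empty open sets $O^s\subset\mathcal P^s$ such that on $O^1\times O^2$,
\[
|\log\alpha(G_1^s)|<1,\qquad\log\alpha(G_2^s)>2\qquad(s=1,2).
\]
To do so, start with four disjoint curves, and choose $V(q)$, $V(q')$ with suitable intersection numbers with them. We work in $O^1\times O^2$ from now on.

Suppose that $P^1\in\mathcal A^1$. Then the rays have annuli about $\gamma_2$, with moduli $m>e^2m'$. We have $e^{2t}\ext_{Y_t}(\gamma_2)\le1/m$. The function $e^{2t}\ext_{Y_t'}(\gamma_2)$ is non-decreasing and at most $1/m'$. It tends to $1/m'$, by Theorem \ref{Walsh} and the inequality $\ext(\gamma_2)\ext(\gamma)\ge i(\gamma_2,\gamma)^2$ (compare \cite[Theorem 1.1]{LQ}). So for some $t_1$,
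\[
m\,e^{2t_1}\ext_{Y'_{t_1}}(\gamma_2)>e^2.
\]
This inequality implies that $d(t)>1$ for all $t\ge t_1$, and it survives small changes of $P^2$. Also $d(t)$ depends continuously on $P^2$, uniformly on compact intervals of time. Hence, for any $t_0$, the property
\begin{equation}\label{prop}
d(t)>1\quad\text{for all }t\ge t_0
\end{equation}
is open in $P^2$ when $P^1\in\mathcal A^1$. The same holds with the pieces exchanged.

Start with $P^1\in\mathcal A^1$, any $P^2$, and $t_0$ satisfying \eqref{prop}. Keeping \eqref{prop}, we can move $P^2$ slightly so that it lies in $\mathcal A^2$ and in any given dense open set. Then we can move $P^1$ in the same way, and so on. Run through the conditions (a) and (b) for both pieces, each time confining all later choices to a compact neighborhood on which the condition holds.

At a limit point, $d(t)\ge1$ for all $t\ge t_0$, and each $G_1^s$ is ergodic and fills its piece. Only the cutting curve has zero intersection number with the foliation. Thus $d_\infty=0$ and $L<1/2$.
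\end{proof}

\section{The table of the behavior of two Teichm\"uller rays}
Rays which are not absolutely continuous diverge (\cite{Iva}, \cite{LM}). The table summarizes the absolutely continuous case. We write ``mod.\ equi.'' for modularly equivalent.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.28\textwidth}|p{0.31\textwidth}|p{0.28\textwidth}|}
\hline
Foliations & Distance & Asymptotic\\ \hline
every minimal domain uniquely ergodic (\cite{HLMQ}) & $\lim d=L=U$ & iff $d_\infty=0$ and mod.\ equi.\\ \hline
proportional on each minimal domain & $\limsup d=U$; the limit need not exist & iff $d_\infty=0$ and $\beta_j/\alpha_l$ is constant for $j\sim l$\\ \hline
$3g-3+n$ positive weights & $\lim d=L=L_0$ & iff mod.\ equi.\\ \hline
arbitrary & $L\le\liminf d$ and $\limsup d\le U$, both optimal & not determined by $\alpha_j$, $\beta_j$ and $d_\infty$ alone\\ \hline
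\end{tabular}
\end{center}

\begin{rem}
Measures which are not proportional on some minimal domain have at least two positive weights, and there are never more than $3g-3+n$. So if $3g-3+n\le2$, the second and third rows classify all asymptotic pairs of rays.
\end{rem}

\end{document}
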